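# Integrable symplectic maps with a polygon tessellation and irrational slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exactly integrable kicked oscillators are scarce. Zolkin, Kharkov and Nagaitsev found piecewise linear ones whose invariant polygons tile the phase plane. Their forces have integer slopes, their global periods are 3, 4 or 6, and they asked whether either restriction can be lifted. We answer both questions. We construct eight nonlinear integrable maps whose forces are continuous, have two segments per period, and have an irrational slope. We prove that no periodic tessellation with a continuous force has any other global period. For periods 3 and 4 we classify all two-segment forces with real parameters: exactly five are integrable, and four of them are new. Finally, when the force may jump, every real number occurs as a slope of a nonlinear integrable map with a polygon tessellation.

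## I. Introduction

Integrable systems are the reference points of Hamiltonian mechanics. Perturbation theory starts from them, and in accelerator design they serve as models of nonlinear motion without chaos. Among periodically kicked oscillators they are hard to find. McMillan [1] discovered the first nonlinear family, and Suris [2] showed that analyticity assumptions leave only three families.

Piecewise linear forces escape this restriction. Homogeneous forces with two slopes have been studied in depth [3–5]. Non-integer slopes do occur there: the periodic maps preserve polygons, and so does a non-periodic example of Lagarias and Rains [4]. However, the rotation number of such a map does not depend on amplitude, and there is no tiling. Polygons also appear as islands within the chaotic sea of the piecewise linear standard map (see [6]), and as invariant curves of a discontinuous piecewise isometry [7].

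Zolkin, Kharkov and Nagaitsev used an automated search to find many nonlinear integrable maps with polygon invariants [8]. They then found maps whose separatrices tessellate the plane [9]. Their search covered integer slopes. Among continuous forces with two segments per period it returned two maps, $\mathcal M_{\rm a1}$ and $\mathcal M_{\rm b1}$, with slopes $(2,0)$ and $(-2,0)$. They left open whether rational or irrational slopes are possible, and whether the global period can differ from 3, 4 and 6. To our knowledge, neither question has since been answered for tessellations.

Here we replace the search by exact local conditions on the separatrices and on the corners of the invariant polygons. These conditions have isolated irrational solutions, for which we write down the invariants.

Section II fixes the notation, and Section III determines the possible global periods. Section IV gives three tests for non-integrability. Section V presents the new maps and the classification, whose proofs are completed in Appendices A and B. Section VI treats forces with discontinuities.

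## II. Definitions and notations

### A. Form of the map and force functions

We consider maps in the McMillan–Hénon form
$$\mathcal M(q,p)=(p,\,f(p)-q).$$
An orbit is a sequence with $x_{n+1}+x_{n-1}=f(x_n)$ and $(q,p)=(x_0,x_1)$. The force is piecewise linear and arithmetically quasiperiodic:
$$f(q+L)=f(q)+k_0L .$$
Except in Section VI, it is continuous. A *kink* is a point where its slope changes, and a *two-segment force* has two kinks per period. We write $A$ for the linear map with force $k_0q$, put $[x]_+=\max(x,0)$, and use $\equiv$ for congruence modulo $L$ unless another modulus is given.

- A *polygon invariant* is a continuous piecewise linear function $\mathcal K$ that is $L$-periodic in both variables, is constant on no open set, and satisfies $\mathcal K\circ\mathcal M=\mathcal K$. If one exists, we call $\mathcal M$ *integrable*. The level sets are then finite graphs on the torus $\mathbb T^2=\mathbb R^2/L\mathbb Z^2$.
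- A *net* is a connected component of a level set that carries the whole fundamental group of $\mathbb T^2$. Its lift is a connected graph that tessellates the plane by bounded tiles.
- Two forces are *equivalent* if they are related by an affine change of $x_n$ and the addition of a multiple of $L$ to $f$.

For integer $k_0$, allowing invariants of period $mL$ would add nothing. The maximum of their translates by $L\mathbb Z^2$ is an invariant of period $L$.

### B. Symmetries and properties of the invariant

**Reflections.** The map is the composition of the exchange $q\leftrightarrow p$ and the reflection $p\mapsto f(q)-p$. This gives McMillan's criterion [1]. A convex polygon that is symmetric about the diagonal is invariant if its upper and lower boundaries satisfy
$$\Phi_+(q)+\Phi_-(q)=f(q).\tag{1}$$

**Sign flip.** Suppose that $k_0\in\mathbb Z$ and, for a suitable origin, $f(q)+f(-q)\equiv0$. Then $\zeta\mapsto-\zeta$ commutes with $\mathcal M$ on $\mathbb T^2$. We may make $\mathcal K$ even by replacing it with $\max\{\mathcal K(\zeta),\mathcal K(-\zeta)\}$. The substitution $x_n\mapsto(-1)^nx_n$ then shows that $\mathcal K(q,-p)$ is an invariant for the force $-f$. We denote the flipped map by $\mathcal M^-$.

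**Duration.** Give a segment of a level set the *duration* $\text{length}/|\nabla\mathcal K|$, averaged over its two sides if the gradients differ. Since $\mathcal M$ preserves area and $\mathcal K$, it preserves duration. On an invariant polygon the rotation number is therefore $\nu=\tau/T$, where $T$ is the total duration and $\tau$ is the duration of one step. This is Danilov's formula [10].

**Filling.** Let $\mathcal M$ have finite order on an invariant open polygonal set $U\subset\mathbb T^2$. Let $\Sigma$ consist of $\partial U$ and all iterates, within $U$, of the lines $p=\text{const}$ where $f$ has a kink or a jump. This is a finite union of segments. With distance measured in the maximum norm, the function
$$\min_i\operatorname{dist}(\mathcal M^i\zeta,\Sigma)\tag{2}$$
is invariant, piecewise linear and nowhere locally constant on $U$. It tends to zero at $\Sigma$, so it is continuous even when $f$ jumps.

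## III. Global mode-locking

**Theorem 1.** *Let $f$ be continuous, with any number of segments and any real slopes. If $\mathcal M$ is integrable, then $k_0\in\{0,\pm1,\pm2\}$. For $k_0=\pm2$ there is no net. For $k_0=-1,0,1$ there is a unique net, and $\mathcal M^P$ fixes its lift pointwise, with $P=3,4,6$ respectively.*

Thus $\mathcal M^P$ maps every tile to itself. Distant tiles have exact period $P$, because $\mathcal M-A$ is bounded.

*Proof.* We first show that $k_0$ is an integer. Since $\mathcal M(q+t,p)=\mathcal M(q,p)-(0,t)$, the function $\mathcal K$ has the same group of periods in each variable. This group is closed and is not $\mathbb R$, so it equals $\ell\mathbb Z$ for some $\ell>0$. Comparing $\mathcal K\circ\mathcal M$ at $(q,p)$ and $(q,p+\ell)$ shows that
$$\delta(p)=f(p+\ell)-f(p)$$
is a period of $\mathcal K(p,\cdot)$.

If $\mathcal K$ is constant on a vertical line, it is constant on the preimage of that line, which is horizontal. All such vertical lines therefore lie in one level set, and there are finitely many modulo $L$. For every other $p$ we have $\delta(p)\in\mathbb QL$. By continuity $\delta$ is constant. Hence $\delta\in\ell\mathbb Z$ and $k_0=\delta/\ell\in\mathbb Z$. In particular, $\mathcal M$ is a homeomorphism of $\mathbb T^2$ that acts on homology by $A$.

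Next, triangulate the torus so that $\mathcal K$ is affine on each triangle. Choose one level between each two consecutive vertex values. These levels are disjoint circles, and they cut the torus into pieces, each of which deformation retracts onto a component of a level set.

If one circle is not contractible, its image is equal to it or disjoint from it. Then $A$ has an eigenvalue $\pm1$, so $k_0=\pm2$. Otherwise all the circles bound discs, and the piece outside these discs retracts onto a net.

Suppose now that there is a net. Two nets must intersect, so it is unique, and hence invariant. The map acts on it as an isometry for duration. As the net is not a circle, this isometry has finite order. So $A$ has finite order, which means $k_0\in\{-1,0,1\}$, and its order is $P$.

Extend the isometry over the complementary discs by coning. The result is an orientation-preserving automorphism of a triangulated torus. It is conformal when the triangles are declared equilateral, so it has the form $z\mapsto\mu z+b$ on a complex torus. It acts on homology by $A$, so $\mu$ has order $P$ and the $P$-th power is the identity.

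On the connected lift of the net, $\mathcal M^P$ is therefore a translation by a lattice vector $v$. Commuting with $\mathcal M$ gives $Av=v$, so $v=0$. ∎

## IV. Detecting non-integrability

Near a periodic point $\zeta_*$ on the torus, both the return map and $\mathcal K-\mathcal K(\zeta_*)$ are positively homogeneous and piecewise linear. We extend them by homogeneity to a whole plane.

Suppose that such a map is a nontrivial shear on one side of a ray of fixed points. In a thin sector on that side, the invariant is linear and unchanged by the shear. It is therefore a nonzero multiple of the distance to the ray. This gives a *scattering rule*: among orbits that arrive from infinity beside one such ray and leave beside another, on given sides, the ratio of outgoing to incoming distance is constant.

### A. Centers

**Lemma 1.** *If an integrable torus map has a fixed point inside a segment of slope $k$, then $k=2\cos\theta$ with $\theta\in\pi\mathbb Q$.*

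*Proof.* The transposed Jacobian permutes the finitely many nonzero gradients of $\mathcal K$ at the fixed point. So one of its eigenvalues is a root of unity. ∎

### B. Corners

In the setting of Lemma 1, let $0<\theta<\pi$. Put the fixed point at the origin and the nearest kink at $q=1$, and let $\Delta$ be the change of slope there. We consider two situations:

- (a) There is no other kink in $[-2,1]$. Then $N$ denotes the order of the Jacobian $W$.
- (b) The force is odd. Then $N$ denotes the order of the group generated by $W$ and $-I$.

**Lemma 2.** *In either situation, integrability requires*
$$a:=|\Delta|\,\frac{\sin(2\pi/N)}{\sin\theta}=2\sin\frac{\pi}{4j+2}\quad\text{for some integer } j\ge1.\tag{3}$$

The allowed values are $1,\ 0.618\ldots,\ 0.445\ldots,\ 0.347\ldots$, and so on. All their Galois conjugates have modulus less than 2.

*Proof.* The orbits that never pass a kink fill an affinely regular $N$-gon. In case (a), $\mathcal M^N$ is the identity on it. In case (b), one of $\pm\mathcal M^{N/2}$ is, and we take $\mathcal K$ even.

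Near the polygon this map is a product of $N$ shears, one for each side. The shear of the side $\lambda=1$ is generated by the Hamiltonian $\frac\Delta2[\lambda-1]_+^2$, up to a common sign. Near a vertex only two shears act. Their linear forms $1+u$ and $1+v$ have Poisson bracket $\pm\sin(2\pi/N)/\sin\theta$. Up to inversion and conjugation by one of the shears, the local map is
$$u'=u+a[v]_+,\qquad v'=v-a[u']_+ .$$

Follow the orbits that arrive from $u=-\infty$ along $v=1$. The first positive value of $u$ is an arbitrary $t\in(0,a]$. Once $v\le0$, the coordinate $u$ freezes and $v\to-\infty$. By the scattering rule, the frozen value cannot depend on $t$. If $a>1$, it equals $t$ for all $t$ near $a$. Hence $a\le1$.

Write $a=2\sin\omega$ and $t=\sin(\omega+\psi)/\cos\psi$, with $0<\omega\le\pi/6$ and $-\omega<\psi\le\omega$. Until $u$ freezes, the successive values are
$$v_i=\frac{\cos(2i\omega+\psi)}{\cos\psi},\qquad u_i=\frac{\sin((2i+1)\omega+\psi)}{\cos\psi}.$$
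The frozen value is
$$u_j=\sin((2j+1)\omega)+\cos((2j+1)\omega)\tan\psi,$$
where $j$ is the least index with $(2j+2)\omega+\psi\ge\pi/2$. On an interval of $\psi$ where $j$ is constant, we must have $\cos((2j+1)\omega)=0$. Minimality gives $(2j+1)\omega<\pi/2+2\omega$, so $(2j+1)\omega=\pi/2$. ∎

### C. Bends

**Lemma 3.** *For $\sigma>0$, the recurrence*
$$u_{n+1}+u_{n-1}=\begin{cases}-2\sigma u_n,&u_n\ge0,\\-2u_n/\sigma,&u_n\le0,\end{cases}$$
*has a homogeneous, piecewise linear, nowhere locally constant invariant only if $\sigma=1$.*

*Proof.* Put $w_n=\sigma u_n$ for $u_n>0$ and $w_n=-u_n$ for $u_n<0$. While the signs alternate, $w_{n+1}+w_{n-1}=2w_n$. So the second iterate is a shear beside the rays of 2-cycles, and the distance to a ray is proportional to $|w_{n+1}-w_n|$.

An orbit with $u_0,u_1>0$ alternates in sign before and after these two terms. It arrives with difference $\sigma u_0+u_1$ and leaves with difference $u_0+\sigma u_1$. The ratio is constant only for $\sigma=1$. ∎

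## V. New mappings

Put
$$\varphi=\frac{1+\sqrt5}2,\qquad\alpha=\frac1\varphi,\qquad\beta=2\cos\frac{3\pi}7,\qquad\gamma=1-\beta^2 .$$
Consider the continuous forces given on one period by
$$f(q)=kq+(k'-k)[q-1]_+,\qquad w-L\le q\le w,$$
with the following parameters.

| Map | $k$ | $k'$ | $w$ | $L$ | $P$ | Tiles |
|---|---|---|---|---|---|---|
| $\mathcal M_8$ | $\sqrt2$ | $\sqrt2-1$ | $1+\sqrt2$ | $2+\sqrt2$ | 6 | hexagons |
| $\mathcal M_{10}$ | $\alpha$ | $\sqrt5$ | $\varphi$ | $1+\varphi$ | 6 | hexagons |
| $\mathcal M_5$ | $\alpha$ | $\varphi$ | $2\varphi$ | $1+3\varphi$ | 6 | hexagons, triangles |
| $\mathcal M_7$ | $-\beta$ | $\gamma$ | $2/\beta-\beta$ | $4/\beta-\beta$ | 4 | trapezoids |
| $\mathcal M_\star$ | $\sqrt2$ | $0$ | $\sqrt2$ | $\sqrt2$ | 6 | parallelograms |

**Theorem 2.** *These five maps are integrable, have a polygon tessellation, and have amplitude-dependent rotation numbers. The same holds for the sign flips $\mathcal M_8^-$ and $\mathcal M_{10}^-$, with $P=3$, and $\mathcal M_7^-$, with $P=4$.*

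The eight maps have different pairs of slopes, so they are inequivalent. Irrational slopes thus occur for every global period allowed by Theorem 1.

For the first four maps, the central cell is $\{\mathcal K_N\le w\}$, with the invariants below. Each maximum also includes the expressions obtained by exchanging $q$ and $p$.
$$\begin{aligned}
\mathcal K_8&=\max\{|p|,\ |\sqrt2\,p-q|,\ |p+q|-1\},\\
\mathcal K_{10}&=\max\{|p|,\ |p-\alpha q|,\ \alpha|p+q|,\ |2p-\alpha q|-1\},\\
\mathcal K_5&=\max\{p,\ \alpha p-q,\ -\alpha(p+q),\ \varphi p-q-1,\ -\varphi p-1\},\\
\mathcal K_7&=\max\{p,\ -\beta p-q,\ \beta p-\gamma q,\ \gamma(p+q),\\
&\qquad\qquad(1+\beta)p-\gamma q-1,\ -(1+\beta)(p+q)-1\}.
\end{aligned}$$

For $c\le1$, the level $\mathcal K_N=c$ is an affinely regular $N$-gon and the motion is linear. For $1<c<w$, some corners are cut off. The cuts grow until, at $c=w$, the polygon becomes a tile. With $t=(1-1/c)/(1-1/w)\in[0,1]$, the rotation numbers in this layer are
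$$\nu_8=\frac1{8-2t},\qquad\nu_{10}=\nu_5=\frac{2-t}{10-4t},\qquad\nu_7=\frac{2-t}{7-3t}.\tag{4}$$

The map $\mathcal M_\star$ is different. Its fixed point lies in a star of 6-periodic points, and its nonlinear cells surround a 2-cycle of the torus. Appendix A proves all these statements.

**Theorem 3.** *Up to equivalence, the integrable two-segment forces, with arbitrary real slopes, lengths and shift, are the following.*

1. *For $P=3$: exactly $\mathcal M_{\rm b1}$, $\mathcal M_8^-$ and $\mathcal M_{10}^-$.*
2. *For $P=4$: exactly $\mathcal M_7$ and $\mathcal M_7^-$.*
3. *For $P=6$ and odd $f$: exactly $\mathcal M_{\rm a1}$, $\mathcal M_8$ and $\mathcal M_{10}$.*

The proof is in Appendix B. Periodicity of the net leaves one free parameter, Lemma 1 makes it cyclotomic, and Galois conjugation solves Eq. (3).

## VI. Application to periodic forces with discontinuities

Reference [9] also admits periodic forces with jumps, and observes that almost all the planar maps of [8] can be wrapped on a torus. The following construction does this systematically.

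Let $f_0$ be continuous and piecewise linear on a finite union $J$ of compact intervals. Let $\Omega$ be the set of points whose whole orbit under the force $f_0$ stays in $J^2$. Assume that the other orbits have a uniformly bounded number of consecutive points in $J^2$.

**Lemma 4.** *There is a periodic piecewise linear force whose torus map reproduces the dynamics of $\Omega$ on four disjoint copies, exchanging two of them, and has finite order elsewhere. Its slopes are $0$ and the slopes of $f_0$ taken with both signs.*

*Proof.* Rescale so that $J$ and $f_0(J)\pm J$ lie in $(-\frac12,\frac12)$, and take $L=9$. For $\xi\in J$ define
$$\begin{aligned}f(1+\xi)&=2+f_0(\xi),& f(-1-\xi)&=-1+f_0(\xi),\\ f(4+\xi)&=-2-f_0(\xi),& f(-4-\xi)&=1-f_0(\xi).\end{aligned}$$
Call these arguments *active*, with *type* $\pm1$ or $\pm4$ and local coordinate $\xi$. Put $f=0$ elsewhere. For active $x$, let $\bar x$ be the other active point of the circle that is congruent to $x$ modulo 3.

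Let $(x,y)$ be a pair of active points with local coordinates $(\xi,\eta)$, and put $z=f(y)-x$. Comparing nearest integers shows that $z$ can be active only for the four *special* types
$$(1,1),\quad(-1,4),\quad(-4,-4),\quad(4,-1).$$
For these, $z$ is active exactly when $f_0(\eta)-\xi\in J$. It then has this local coordinate and the type of $x$. This gives the four copies of $\Omega$.

If $z$ is inactive, the orbit continues as
$$x,\ y,\ z,\ -y,\ x+\delta,\ y,\ z-\delta,\ -y,\ x+2\delta,\ \ldots\tag{5}$$
until two consecutive terms are active. Here $\delta=f(-y)-f(y)=\pm3$.

For the special types, $z-\delta$ is inactive together with $z$. For each of the other twelve types, either $x+\delta$ is active, or $z-\delta$ lies within $\frac12$ of a multiple of 3 and is inactive. In all cases the next active pair is $(-y,\bar x)$, reached within seven steps.

This return exchanges the two local coordinates and permutes the special types. By reversibility, an orbit that leaves $J^2$ therefore retraces its local path backwards. For a non-special type, the local coordinates are merely exchanged at each return. So an active pair outside the copies of $\Omega$ visits a bounded number of active pairs. Since the map is a bijection, its orbit is periodic with bounded period.

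An orbit without active pairs either has no active term, and period dividing 4, or follows (5) forever, and has period dividing 12. ∎

**Theorem 4.** *For every real $\lambda>0$ there is a periodic force, with finitely many jumps per period and slopes $0,\pm\lambda,\pm1/\lambda$, whose map is nonlinear and has a polygon invariant with a net.*

*Proof.* Start from the integer force $F(y)=\max\{-1,\min(y,1)\}$, of the kind studied in [8]. By Eq. (1), its map $\mathcal M_F$ preserves
$$\mathcal K_0=\max\{|q|,|p|,|q-p|,|q+p|-1\}.$$
On the level $c\ge1$, adding the durations of the sides gives $T=4c+2$. The step $(1,c)\mapsto(c,0)$ gives $\tau=c$. Thus $\nu=c/(4c+2)$, and $-\mathcal M_F^2$ moves points by duration 1.

The side $q=c$ also has duration 1. Hence, for $2<c\le4$, every orbit reaches $|y_n|=c$ in bounded time. Since $\mathcal K_0\le4$ on $[-2,2]^2$, every point of this square outside $\{\mathcal K_0\le2\}$ leaves the square in bounded time.

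Now take $D$ large and define, for $|y|\le2$,
$$f_0(\lambda y)=2D+F(y),\qquad f_0(D+y)=\lambda F(y).$$
The slopes are $0$, $1/\lambda$ and $\lambda$. Orbits that alternate between the two intervals have the form $\lambda y_{2n},\,D+y_{2n+1}$, where $y_n$ is an orbit of $F$. Pairs from the same interval escape at once. So Lemma 4 applies.

Define the invariant as $2-\mathcal K_0$ on the copies of $\Omega$, and by Eq. (2) elsewhere. Its zero level contains a horizontal circle of discontinuity and its vertical image, so it contains a net. ∎

## VII. Summary

Integer slopes are not necessary for integrability with a polygon tessellation. Eight continuous two-segment forces have slopes in $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt5)$ or $\mathbb Q(\cos\frac\pi7)$, and with jumps every real slope occurs. The restriction to global periods 3, 4 and 6, in contrast, holds for all periodic tessellations with continuous forces.

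The two-segment classification is complete for $P=3$ and $P=4$. For $P=6$ it covers only odd forces. The maps $\mathcal M_5$ and $\mathcal M_\star$ lie outside that class, and we have not proved that they are the only such maps. It also remains open whether a continuous force with a tessellation can have a rational non-integer slope.

## Appendix A: Invariants of the new mappings

In each $\mathcal K_N$, the $N$ linear forms are permuted by the linear map with slope $k$. Every other term has the form $u+v-1$, where $u$ and $v$ are the forms of adjacent sides. Such terms are redundant for $c\le1$, so those levels are invariant.

For $1\le c\le w$ we check Eq. (1). We list the pieces of the boundaries of $\{\mathcal K_N\le c\}$ from left to right, with their break points. The break points are affine in $c$, so their order need only be checked at $c=1$ and $c=w$.

### 1. Mappings $\mathcal M_8$ and $\mathcal M_{10}$

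Both forces are odd, and $\Phi_-(q)=-\Phi_+(-q)$. For $\mathcal M_8$,
$$\Phi_+:\quad c+\sqrt2\,q,\quad\frac{c+q}{\sqrt2},\quad c,\quad c+1-q,$$
with breaks at $-(\sqrt2-1)c,\ (\sqrt2-1)c,\ 1$. For $\mathcal M_{10}$,
$$\Phi_+:\quad\varphi(c+1+2q),\quad\varphi(c+q),\quad c+\alpha q,\quad\frac{c+1+\alpha q}2,\quad c,\quad\varphi c-q,$$
with breaks at $-1,\ -\alpha c,\ -\varphi(c-1),\ \varphi(c-1),\ \alpha c$.

In both cases the slopes of $\Phi_+$ at $q$ and $-q$ add up to $k$ for $|q|<1$, and to $k'$ for $|q|>1$. Since Eq. (1) holds at $q=0$, it holds throughout.

At $c=w$ the polygon is the hexagon with vertices $\pm(1,w),\ \pm(w,1),\ \pm(1,-1)$. As $L=1+w$, its opposite sides differ by $(L,L)$, $(L,0)$ and $(0,L)$. Its lattice translates therefore tile the plane, and $\mathcal K_N$ extends periodically and continuously. The sign flip gives $\mathcal M_8^-$ and $\mathcal M_{10}^-$.

### 2. Map $\mathcal M_5$

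Here $-\alpha(c+1)\le q\le c$, and
$$\begin{aligned}\Phi_+&:\quad\varphi(c+q),\quad\alpha(c+1+q),\quad c,\\ \Phi_-&:\quad-\varphi c-q,\quad-\alpha(c+1),\quad\alpha q-c,\quad\varphi q-c-1.\end{aligned}$$
Both have breaks at $\alpha-c$ and $\alpha c-1$, and $\Phi_-$ has one more at $1$. The sum is $\alpha q$ for $q\le1$ and $\varphi q-1$ for $q\ge1$, as required.

At $c=w$ the vertices are the consecutive pairs of the 6-cycle
$$1,\ w,\ w,\ 1,\ -\varphi^2,\ -\varphi^2 .$$
This hexagon is the fundamental square $[-\varphi^2,w]^2$ with two corner triangles removed. The torus map permutes these triangles and is affine on each, so it has finite order on them. We extend $\mathcal K_5$ there by adding $w$ to the function (2).

### 3. Map $\mathcal M_7$

We use the relation $\beta^3-\beta^2-2\beta+1=0$, which gives $\beta=\gamma(1-\beta)$ and $w=\gamma/\beta^2$. The boundaries are
$$\begin{aligned}\Phi_+&:\quad\frac{c+\gamma q}\beta,\quad\frac{c+1+\gamma q}{1+\beta},\quad c,\quad\frac c\gamma-q,\\ \Phi_-&:\quad-\frac{c+q}\beta,\quad-\frac{c+1}{1+\beta}-q,\quad-c-\beta q,\quad\frac{\beta q-c}\gamma,\quad\frac{(1+\beta)q-c-1}\gamma.\end{aligned}$$
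Both have breaks at $(\beta-c)/\gamma$, $(\beta c-1)/\gamma$ and $\beta^2c/\gamma$, and $\Phi_-$ has one more at $1$. The sum is $-\beta q+[q-1]_+/\gamma$. This equals $f(q)$, because $1/\gamma=\beta+\gamma$.

At $c=w$ the polygon is the trapezoid with vertices
$$(1,w),\quad(w,1),\quad(1,-2/\beta),\quad(-2/\beta,1).$$
Its diagonals are $(L,0)$ and $(0,L)$. A quadrilateral and its half-turn about the midpoint of a side tile the plane under the lattice of its diagonals.

Take the midpoint $(m,m)$, with $m=(1+w)/2$. With the origin at $m$, the force becomes $\tilde f(x)=f(m+x)-2m$, and
$$\tilde f(x)+\tilde f(-x)=2-\beta-4m=-L .$$
So the half-turn commutes with the torus map and carries $\mathcal K_7$ to the second tile. The same identity permits the sign flip, which gives $\mathcal M_7^-$.

### 4. Map $\mathcal M_\star$

Put $s=\sqrt2$ and $e=s-1$. For $0\le u,v\le e$, the sequence
$$-u,\ -v,\ u,\ su+v,\ u+sv,\ v$$
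is 6-periodic. Its interior slope pattern is $0,0,s,s,s,s$. These orbits fill six parallelograms with disjoint interiors, each of area $e^2$.

Next put $x=sq-1$ and $y=p+e/2$, and define
$$\mathcal K_\star=\max\{|x|,\ |2y-x|-e\},\qquad C=\{\mathcal K_\star\le e\}.$$
On $C$ we have $e\le q\le1$ and $-2e\le p\le e$. Modulo $L$, the reflections $p\mapsto f(q)-p$ and $q\mapsto f(p)-q$ become
$$y\mapsto x-y,\qquad x\mapsto\operatorname{sgn}(y)\,[2|y|-e]_+-x .$$
The first clearly preserves $\mathcal K_\star$. So does the second: for $y\ge0$, the section of $\{\mathcal K_\star\le c\}$ is $[2y-e]_+-c\le x\le c$, and the case $y\le0$ is symmetric. Hence the map exchanges $C$ with its mirror image in the diagonal, and preserves the symmetric extension of $\mathcal K_\star$.

These two cells could overlap only where both coordinates have slope $s$. That part of $C$ is, modulo $L$, the triangle $(e,2-s),(e,1),(1,1)$, which lies on one side of the diagonal. So they do not overlap. They do not overlap the six parallelograms either, because every second slope along their orbits is $s$.

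The eight pieces have total area $6e^2+4se^2=2=L^2$, so they cover the torus. On the 6-periodic part we add $e$ to the function (2).

Finally, in the coordinates $(x-y,y)$, the map $\mathcal M_\star^2$ on $C$ has the McMillan–Hénon form with slopes $0,-2,0$. It is the nonlinear central cell of $\mathcal M_{\rm b1}$ [9].

### 5. Rotation numbers

For $N=8,10,5,7$, the numbers of cut corners are $2,4,4,3$. Each cut removes from both adjacent sides a fraction proportional to $1-1/c$. At $c=w$ this fraction is 1, except for $\mathcal M_5$, where it is $1/2$.

The three sides of a removed triangle are levels of $u$, $v$ and $u+v-1$, so they have equal durations. Hence $T/c$ is proportional to
$$8-2t,\qquad10-4t,\qquad5-2t,\qquad7-3t,$$
respectively.

A common break point of $\Phi_\pm$ gives a vertex whose image is a vertex. So $\tau$ is affine in $c$, and $\tau/c$ is affine in $t$. At $t=0$ the rotation number is that of the linear map. At $t=1$ it is $1/P$, since the vertices form one cycle, visited in order. These two values give Eq. (4) and complete the proof of Theorem 2. ∎

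## Appendix B: Classification of two-segment forces

The listed maps are integrable by Theorem 2 and [9]. We prove that there are no others.

Let $g=f-k_0q$. It is periodic, with one rising and one falling segment. Suppose that along a path $g(x)=g(x')=h$, while $x-x'$ passes from one multiple of $L$ to the next and otherwise stays strictly between them. In the interior of the path $h$ is not an extreme value of $g$, so $x$ and $x'$ remain in fixed segments of different slopes. At the two ends $x\equiv x'$, so $h$ takes its two extreme values. We call such a path a *sweep*.

### 1. Global period 3

By Theorem 1, every point of the lifted net satisfies
$$g(x_0)=g(x_1)=g(x_2)=x_0+x_1+x_2=h .$$
The net is connected and $x_0-x_1$ is unbounded on it, so it contains a sweep. During the sweep $x_2$ also stays in one segment. Two of the three coordinates share a force slope $k'$, and the third has slope $k$. Differentiating in $h$ gives
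$$\frac1{k+1}+\frac2{k'+1}=1,\qquad\text{that is,}\qquad k'=1+\frac2k .$$
Since $k+1$ and $k'+1$ have opposite signs, $k<0$ and $k\ne-1$.

At the middle value of $h$, all three coordinates are midpoints of segments. Let $m$ be the midpoint with slope $k$. The other two are congruent to $m+L/2$, so $f(m)\equiv2m$. Thus, up to equivalence, $f$ is odd about $m$ and is determined by $k$.

By Lemma 1, either $k=-2$, which is $\mathcal M_{\rm b1}$, or
$$\kappa=-k=2\cos\frac{\pi r}n,\qquad0<r<\frac n2,\quad\gcd(r,n)=1 .$$
Lemma 2(b) applies with $N=2n$ and
$$a=|D(\kappa)|\,\frac{\sin(\pi/n)}{\sin(\pi r/n)},\qquad D(\kappa)=\kappa+1-\frac2\kappa .$$
The function $D$ is increasing for $\kappa>0$. There are four cases.

- **$r=1$.** Then $n\ge4$, since $\kappa\ne1$. The bound $a\le1$ forces $n=4$, which gives $\mathcal M_8^-$.

- **$r=2$.** Then $a=|1-1/\kappa|\sqrt{\kappa+2}$. The case $n=5$ gives $\mathcal M_{10}^-$. For $n=7$ we get $0.35<a<0.36$, and for $n\ge9$ we get $0.65<a<1$. Neither range contains an allowed value.

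- **$r\ge3$ odd.** Then $n\ge7$. Apply the Galois automorphism $e^{i\pi/n}\mapsto e^{i\pi s/n}$ with $rs\equiv1\pmod{2n}$. It sends $\kappa$ to $\tilde\kappa=2\cos(\pi/n)$. As $s\not\equiv\pm1\pmod n$, the conjugate of $a$ has modulus at least $D(\tilde\kappa)\tilde\kappa>2$, which is impossible.

- **$r\ge4$ even.** Then $n\ge9$ is odd. Choose $s$ coprime to $2n$ with $rs\equiv2\pmod{2n}$, so that $\tilde\kappa=2\cos(2\pi/n)$. As $s\not\equiv\pm1,\pm2\pmod n$, the conjugate has modulus at least
$$D(\tilde\kappa)\,\frac{\sin(3\pi/n)}{\sin(2\pi/n)}=D(\tilde\kappa)\,\frac{\tilde\kappa+1}{\sqrt{\tilde\kappa+2}} .$$
This increases with $n$ and exceeds $2.08$ at $n=11$. The remaining pair $(r,n)=(4,9)$ has $a>1.5$.

This proves part 1 of Theorem 3. Part 3 follows by the sign flip.

### 2. Global period 4

Let the slopes be $k<0<k'$. On the lifted net,
$$f(x_0)=f(x_2)=x_1+x_3=h,\qquad f(x_1)=f(x_3)=x_0+x_2=h' .$$
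Here $x_0+x_2$ is bounded and $x_0$ is not, so the net contains a sweep of $(x_0,x_2)$. Along it,
$$\frac{dh'}{dh}=\rho:=\frac1k+\frac1{k'} .$$

If $\rho=0$, then $x_1$, $x_3$ and hence $h$ would be constant. Also, $h'$ stays within the range of $f$. So $0<|\rho|\le1$, and $h'$ is not extreme in the interior of the sweep. Therefore $x_1$ and $x_3$ stay in fixed segments, whose slopes satisfy
$$\rho\left(\frac1{k_1}+\frac1{k_3}\right)=1 .$$

Suppose that $|\rho|<1$. Then $k_1=k_3$, so $x_1\equiv x_3$, and $h'$ is not extreme at one end of the sweep. That end is a 2-periodic point on the torus, with $x_0$ at a kink and $x_1$ inside a segment. Near it, the deviations $u_n$ of $x_{2n}$ obey
$$u_{n+1}+u_{n-1}=k_1\big(f(x_0+u_n)-f(x_0)\big)-2u_n .$$
The right side has two different slopes, and the sweep supplies a 2-periodic solution of alternating sign. So this is the recurrence of Lemma 3 with $\sigma\ne1$, a contradiction.

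Hence $\rho=\pm1$, and $h$ and $h'$ take their middle value together. At that moment $x_0$ and $x_2$ are midpoints of segments of different slopes. This gives $f(m)\equiv2m+L/2$ at each midpoint $m$. So the slopes determine the force up to equivalence, and the sign flip applies.

We may therefore assume $\rho=-1$. Then
$$-1<k<0,\qquad k'-k=-\frac{k(k+2)}{k+1}.$$
Scale the falling segment to length $l=1/|k|>1$, so that $L=2l-1$, and put the origin at its midpoint. The torus map has a fixed point inside this segment, at
$$x=\frac l2\cdot\frac{2l-1}{2l+1}.$$
Its distances to the two ends have ratio $2l>2$. Lemmas 1 and 2(a) therefore apply, with $k=2\cos(2\pi r/N)$, $\gcd(r,N)=1$ and $\frac14<\frac rN<\frac13$.

The only such fraction with $N\le9$ is $2/7$, which gives $\mathcal M_7$. For $N\ge10$, choose $s$ with $rs\equiv1\pmod N$. The corresponding conjugate of $a$ has modulus
$$\frac{\tilde\kappa(\tilde\kappa+2)}{\tilde\kappa+1}\cdot\frac{|\sin(2\pi s/N)|}{\sin(2\pi/N)},\qquad\tilde\kappa=2\cos\frac{2\pi}N .$$
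The first factor is at least $\sqrt5>2$, so the second must be less than 1. This forces $2s\equiv\pm1\pmod N$, hence $r=2$, contradicting $r/N>1/4$. This proves part 2 of Theorem 3. ∎
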